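\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractal Concentration and Optimal Estimates]{Fractal Concentration and Optimal Estimates for Fourier Constrained Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Ayoush and Wojciechowski that the thinnest measures obeying a smooth homogeneous Fourier constraint are flat. In $\R^d$, $d\geq3$, there are constraints for which the conjecture predicts dimension $d-1$, while the true value is as close as one wishes to any number in $[1,d-1]$. We then prove the optimal bound that replaces the conjecture: the dimension is at least
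\[
d-\max\{k,\tau\},
\]
where $k$ is the largest codimension of a flat solution and $\tau$ is the Hausdorff dimension of a set of degenerate directions of the symbol. The number $\max\{k,\tau\}$ is also the optimal threshold for an $L^1$ trace inequality for Riesz potentials. The proofs rest on a new uncertainty principle for positive measures with spectrum in an arbitrary closed cone.
\end{abstract}

\maketitle

\section{Introduction}
Let $F\in M_b(\R^d;\C^l)$, $d\geq 2$, be a finite vector measure which satisfies
\begin{align}\label{constraint}
\widehat F(\xi)\in\Omega(\xi/|\xi|)\quad\text{for }\xi\neq0,
\end{align}
where $\Omega$ is a smooth map from $\Sph$ to the subspaces of $\C^l$ of some fixed positive dimension. How strongly can $F$ concentrate?

We write $M^\Omega$ for the space defined by \eqref{constraint}. The choice $\Omega(\theta)=\theta^\perp$ gives the divergence free measures, $\Omega(\theta)=\C\theta$ gives the gradients, and $\Omega(\theta)=\C(1,i\theta)$ gives the Hardy space. In the first two cases every field is assembled from curves or from hypersurfaces. F.~Hernandez and D.~Spector \cite{HS} and D.~Spector \cite{Sp} used these structures to prove
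\begin{align}\label{lorentz}
\|I_\alpha F\|_{L^{d/(d-\alpha),1}(\R^d)}\leq C\|F\|,\qquad 0<\alpha<d,
\end{align}
where $I_\alpha$ is the Riesz potential and $\|F\|$ is the total variation. D.~Stolyarov \cite{St1} showed that \eqref{lorentz} holds on every $M^\Omega$ which contains no Dirac mass.

The inequality \eqref{lorentz} therefore does not distinguish curves from hypersurfaces. To do so one must compute
\[
\kappa(\Omega):=\inf\{\dimH A: |F|(A)>0\text{ for some }F\in M^\Omega\},
\]
or decide for which $\alpha$ one has the trace inequality
\begin{align}\label{trace}
\int_{\R^d}|I_\alpha F|\,d\nu\leq C\|F\|\quad\text{whenever }\nu(B(x,r))\leq r^{d-\alpha}\text{ for all }x,r.
\end{align}

There is a natural candidate for the answer. For $a\in\C^l\setminus\{0\}$ set
\[
\Sigma_a:=\{\theta\in\Sph: a\in\Omega(\theta)\cap\Omega(-\theta)\},
\]
and let $k(\Omega)$ be the largest dimension of a subspace $V\subset\R^d$ whose unit sphere lies in some $\Sigma_a$. For such $V$ and $a$, the product of $a$ with Lebesgue measure on $V^\perp$ is a flat solution of the constraint, of dimension $d-k(\Omega)$. R.~Ayoush and M.~Wojciechowski conjectured that nothing is thinner:
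\begin{align}\label{conjecture}
\kappa(\Omega)\geq d-k(\Omega),
\end{align}
see \cite[Conjecture 1.5]{AW} and \cite[Conjecture 4]{ASW}. Spector and Stolyarov \cite[Section 1.1]{SS} asked whether $\kappa$ is always an integer, and whether extremal measures can be fractal.

Our first result shows that \eqref{conjecture} is false in every dimension $d\geq3$.

\begin{theorem}\label{counterexample}
Let $k$ be an integer, $1\leq k<t<d-1$, and $\epsilon>0$. There exists a smooth even function $h\geq0$ on $\Sph$ such that
\begin{align}\label{damped}
\Omega(\theta)=\C\,(1,ih(\theta)\theta)
\end{align}
satisfies $k(\Omega)=k$, $\dimH\Sigma_a\leq t$ for every $a$, and
\[
d-t\leq\kappa(\Omega)\leq d-t+\epsilon.
\]
Moreover, \eqref{trace} fails on $M^\Omega$ for every $0<\alpha<t-\epsilon$.
\end{theorem}

We next identify the quantity which is missing from \eqref{conjecture}. For a subspace $V\subset\R^d$, let $\Sigma^\infty_{a,V}$ be the set of $\theta\in\Sigma_a\cap V$ at which the restriction of $\dist(a,\Omega(\cdot))^2$ to $V\cap\Sph$ vanishes to infinite order. With $\dimH\emptyset=0$, define
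\[
\tau(\Omega):=\sup_{a,V}\dimH\Sigma^\infty_{a,V}\leq\sup_a\dimH\Sigma_a.
\]

\begin{theorem}\label{dimension}
For every smooth $\Omega$,
\[
d-\max\{k(\Omega),\tau(\Omega)\}\leq\kappa(\Omega)\leq d-k(\Omega).
\]
\end{theorem}

\begin{theorem}\label{tracetheorem}
Let $\max\{k(\Omega),\tau(\Omega)\}<\alpha<d$. There exists $C=C(\alpha,\Omega)$ such that \eqref{trace} holds for all $F\in M^\Omega$.
\end{theorem}

\begin{remark}
For \eqref{damped}, the space $M^\Omega$ consists of the measures whose Riesz transforms, damped by the multiplier $h$, are again measures. The factor $i$ only serves to allow real $F$. If one omits it, together with the last coordinate of $h(\theta)\theta$, the same proof gives a counterexample with values in the lines of $\R^d$, which is the setting of \cite[Conjecture 4]{ASW}.
\end{remark}

Some comments on these statements are in order. First, by Theorem \ref{counterexample} neither the lower bound in Theorem \ref{dimension} nor the threshold in Theorem \ref{tracetheorem} can be improved in terms of $k$ and an upper bound for $\tau$. Thus \eqref{conjecture} holds when $\tau\leq k$, and it can fail as soon as $\tau>k$. The condition $\tau\leq k$ holds for symbols of finite type on every subspace. It also holds for real analytic symbols, such as those of differential constraints of constant rank.

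Second, the closure of the set of values of $\kappa$ is exactly
\[
\{0\}\cup[1,d-1]\cup\{d\}.
\]
In particular $\kappa$ need not be an integer, which answers the question in \cite{SS} in the pseudo-differential setting considered there.

Third, we make no claim at the endpoint $\alpha=\max\{k,\tau\}$. Nor do we compute $\kappa(\Omega)$ for each individual $\Omega$ with $\tau>k$.

We now describe the proofs. The measure in Theorem \ref{counterexample} is a Riesz product. Each factor concentrates mass on an array of thin parallel rods, and the direction of the rods runs through a long list in general position. The spectrum of one factor fills much of a hyperplane. A given two dimensional plane is transverse to most of these hyperplanes, and as a result the cone generated by the whole spectrum contains no plane.

For the positive results, an argument from \cite{ASW,St1} reduces matters to positive measures $\mu$ with spectrum in a cone $Z$. We study the best exponent $\beta$ in
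\[
\int_{|\xi|\leq R}|\widehat\mu|^2\,d\xi\leq R^{\beta+o(1)}.
\]
By induction on $d$ we may assume that no hyperplane section of $Z$ has the same exponent. The energy of $\mu$ is then carried by a set which is sparse along every line at most scales.

Suppose that the energy could be captured by $R^t$ unit tubes through the origin, with $t<\beta$ as small as possible. An incidence estimate at the scale $R^{-1/2}$ shows that the hyperplane slices of $\mu$ are then as thin as the uncertainty principle allows. This forces them to have many approximate periods. Sums of these periods produce long arithmetic progressions, which contradicts the sparseness along lines.

The argument uses no regularity of $Z$. It therefore gives a statement about arbitrary measures which is of interest in itself. For a compactly supported complex measure $\mu$, let $\Sigma(\mu)\subset\Sph$ be the set of directions which have no conic neighborhood where $\widehat\mu$ decays faster than every power.

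\begin{theorem}\label{wavefront}
Suppose $|\mu|(A)>0$ for a Borel set $A$ with $\dimH A=d-s<d$. Then $\Sigma(\mu)\cap-\Sigma(\mu)$ either contains the unit sphere of a subspace of dimension at least $s$, or has Hausdorff dimension at least $s$.
\end{theorem}

Flat measures and smooth cutoffs of our Riesz products show that neither alternative can be removed, and that $s$ cannot be increased by a fixed amount in either.

The paper is organized as follows. Section \ref{history} reviews earlier work, and Section \ref{preliminaries} introduces the exponent $\beta$. Section \ref{energy} contains the estimates for slices and for approximate periods. In Section \ref{bush} we combine them to prove the bush lemma, from which we deduce the uncertainty principle. The Riesz products are constructed in Section \ref{riesz}. In Section \ref{proofs} we prove Theorems \ref{counterexample}, \ref{dimension}, \ref{tracetheorem} and \ref{wavefront}.

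\section{Historical Remarks}\label{history}
The principle that a spectral restriction limits the singularity of a measure goes back to F. and M.~Riesz. In several variables, A.~Uchiyama's theorem \cite{U} implies that $M^\Omega$ lies in the Hardy space when $k(\Omega)=0$. R.~Brummelhuis \cite{Br} proved the microlocal counterpart: $\mu$ is absolutely continuous if $\Sigma(\mu)\cap-\Sigma(\mu)$ is empty. Theorem \ref{wavefront} says how large this set must be when $\mu$ has a given deficit of dimension.

The problem of computing $\kappa(\Omega)$ is due to M.~Roginskaya and M.~Wojciechowski \cite{RW}, who proved that $\kappa\geq1$ when $k<d$. Thus \eqref{conjecture} was known for $k=0$ and $k=d-1$, and it is trivial for $k=d$. Theorem \ref{counterexample} shows that it fails for every other value of $k$, and that for these values the bound $\kappa\geq1$ is the best one which depends on $k$ alone.

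Further cases were treated in \cite{SW,AW}. For differential constraints, A.~Arroyo-Rabasa, G.~De Philippis, J.~Hirsch and F.~Rindler \cite{ADHR} proved that $\kappa\geq j$ if each $\Sigma_a$ misses some $j$-dimensional subspace. They also stated the differential form of \eqref{conjecture}, which had been proposed by B.~Rai\c t\u a as well. Stolyarov \cite{St2} extended their bound to all smooth $\Omega$. If $\dimH\Sigma_a\leq t$ for all $a$, his theorem applied to a generic subspace gives $\kappa\geq d-1-\lfloor t\rfloor$. Ayoush \cite{Ay} obtained further estimates from finite patterns in the spectrum. Fractal extremals were known in the martingale model of Ayoush, Stolyarov and Wojciechowski \cite{ASW}; see \cite{ASW2} for arithmetic restrictions on the spectrum. In neither setting is the constraint invariant under all dilations.

The study of potentials of constrained measures grew out of the work of J.~Bourgain and H.~Brezis \cite{BB}. We refer to \cite{HS} for its history and to \cite{St3} for a recent anisotropic theory. For divergence free measures, where $k=d-1$, Rai\c t\u a, Spector and Stolyarov \cite{RSS} used the atomic decomposition of \cite{HS} to show that \eqref{trace} holds for $\alpha>d-1$, and they showed that it fails otherwise.

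Our proofs borrow several ideas. Lemma \ref{slabs} is a version of K.~Falconer's estimate for exceptional projections \cite{Fa}, proved by a frequency decomposition in the manner of \cite{GSW}. The use of repeated convolution in Lemma \ref{flattening} comes from the inverse theorems of M.~Hochman \cite{Ho} and P.~Shmerkin \cite{Sh}. The link between additive structure and improved uncertainty principles is due to S.~Dyatlov and J.~Zahl \cite{DZ}, and the role of porosity along lines was identified by A.~Cohen \cite{Co}. The improvement of an extremal exponent in Lemma \ref{bushlemma} is modeled on the work of T.~Orponen, P.~Shmerkin and H.~Wang on radial projections \cite{OSW}. Lemma \ref{dichotomy} and Proposition \ref{transfer} follow the decomposition into flat and convex atoms of \cite{ASW,St1}. We prove all of these in the form we need.

\section{Preliminaries}\label{preliminaries}
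We write $\widehat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$ and call the support of $\widehat\mu$ the spectrum of $\mu$. The closed ball of radius $r$ about the origin is $B_r$. A cap is the intersection of $\Sph$ with a ball centered on $\Sph$. If $b$ is a power of two, a $b$-adic cube of generation $j$ has side $\ell(Q)=b^{-j}$ and has $b^d$ children. A cube counts as one of its own ancestors. Constants implicit in $\lesssim$ and $\approx$ may depend on fixed data, but never on the measure or the scale.

Fix an even Schwartz function $\chi>0$ with spectrum in $B_1$. Let $\varphi$ be the multiple of $\chi*(1+|\cdot|)^{-d-1}$ with integral one. Then $\varphi\approx(1+|x|)^{-d-1}$, and $\varphi$ has spectrum in $B_1$. Let $\psi$ be the corresponding function on $\R$, and put $\varphi_u(x)=u^d\varphi(ux)$ and $\psi_u(s)=u\psi(us)$.

If $\mu\geq0$, the function $\mu*\varphi_u$ changes by a bounded factor over distances $O(1/u)$. We also have $\psi_w*\psi_u\lesssim\psi_u$ for $w\geq u$, and
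\begin{align}\label{tails}
\varphi_u(x-y)\lesssim\varphi(x)\big(\varphi_u(x-y)1_{\{|x|\leq 4\sqrt d\}}+1\big)\qquad\text{for }u\geq1,\ y\in[0,1]^d.
\end{align}

Define the energy $E_u(\mu):=\int_{B_u}|\widehat\mu|^2$. If $|\lambda|\leq\mu$ and $L\geq1$, then
\begin{align}\label{majorant}
E_{Lu}(\lambda)\lesssim L^d\|\mu*\varphi_u\|_2^2\leq L^dE_u(\mu).
\end{align}
Indeed, $\widehat\varphi\geq1/2$ on some ball $B_c$. Cover $B_{Lu}$ by $O(L^d)$ balls $\xi_0+B_{cu}$, and apply Plancherel's theorem to $(e^{-2\pi ix\cdot\xi_0}\lambda)*\varphi_u$, which is dominated by $\mu*\varphi_u$.

\begin{definition}
A cone is a closed set $Z\ni0$ with $sZ\subset Z$ for all $s\in\R$. We let $\PP(Z)$ be the class of finite positive measures with spectrum in $Z+B_2$, and set
\[
A(u)=A_Z(u):=\sup\{E_u(\mu):\mu\in\PP(Z),\ \|\mu\|\leq1\},\qquad u\geq1.
\]
\end{definition}

One has $1\lesssim A(u)\lesssim u^d$, and $A(2u)\lesssim A(u)$ by \eqref{majorant}. By dilation, a positive measure with spectrum in $Z+B_L$, $L\geq2$, satisfies
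\begin{align}\label{dilation}
E_u(\mu)\leq L^dA(u)\|\mu\|^2.
\end{align}

The class $\PP(Z)$ is stable under magnification. For $\mu\in\PP(Z)$, $y\in\R^d$ and $r\geq2$, let $\mu^{y,r}$ be the image of $\varphi_r(\cdot-y)\mu$ under $x\mapsto rx$. Then $\mu^{y,r}\in\PP(Z)$ and $\|\mu^{y,r}\|=\mu*\varphi_r(y)$. The function
\begin{align}\label{gdef}
g_\xi(y):=\widehat{\mu^{y,r}}(\xi)\quad\text{satisfies}\quad\widehat{g_\xi}(\eta)=\widehat\varphi(\eta/r)\,\widehat\mu(r\xi+\eta).
\end{align}
Hence for every Borel set $X$,
\begin{align}\label{zoom}
\|\varphi\|_2^2\int_X|\widehat\mu|^2=\iint 1_X(r\xi+\eta)|\widehat{g_\xi}(\eta)|^2\,d\eta\,d\xi\leq\int_{\R^d}\int_{r^{-1}X+B_1}|g_\xi(y)|^2\,d\xi\,dy.
\end{align}
The choice $X=B_{ru}$ gives $A(ru)\leq C_dA(r)A(u)$. By Fekete's lemma we may define
\begin{align}\label{beta}
\beta(Z):=\lim_{u\to\infty}\frac{\log A(u)}{\log u}=\inf_{u\geq2}\frac{\log(C_dA(u))}{\log u}\in[0,d].
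\end{align}

\begin{lemma}\label{basic}
Let $Z$ be a cone, and let $Z^\delta:=\{\xi:\dist(\xi,Z)\leq\delta|\xi|\}$.
\begin{enumerate}
\item $\beta(Z^\delta)\to\beta(Z)$ as $\delta\to0$.
\item If $Z$ lies in a hyperplane $H$, then $\beta(Z)$ is at most the exponent of $Z$ computed in $H$.
\item If $Z\neq\R^d$, then $\beta(Z)\leq d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta\leq1/(u+2)$ and $\mu\in\PP(Z^\delta)$. The measure $\mu*\varphi_u$ has spectrum in $Z+B_3$. Thus \eqref{majorant} and \eqref{dilation} give $A_{Z^\delta}(u)\leq CA_Z(u)$ with $C=C(d)$. Now use the infimum in \eqref{beta} and let $u\to\infty$.

(2) Let $H=v^\perp$, let $\pi$ be the projection onto $H$, and let $\mu\in\PP(Z)$. Then $\pi_\#\mu$ belongs to the class $\PP(Z)$ of $H$. The restriction of $\widehat\mu$ to $H+sv$ vanishes for $|s|>2$. For the other $s$ it is the Fourier transform of a measure dominated by $\pi_\#\mu$, so \eqref{majorant} applies.

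(3) Choose a unit vector $v\notin Z$. The Fourier transform of $\psi_u(x\cdot v)\chi(x)$ is bounded uniformly in $u$. It is supported in $\R v+B_1$, which meets $Z+B_2$ in a bounded set. The convolution of this function with $\mu\in\PP(Z)$ is therefore $O(\|\mu\|)$, and so $\mu(B(x,1/u))\lesssim\|\mu\|/u$. It follows that $\|\mu*\varphi_u\|_2^2\leq\|\mu\|\,\|\mu*\varphi_u\|_\infty\lesssim u^{d-1}\|\mu\|^2$.
\end{proof}

The next lemma connects trace inequalities with dimension.

\begin{lemma}\label{covers}
Let $0<\alpha<d$, and let $A\neq\emptyset$ be compact with $\mathcal H^{d-\alpha}(A)=0$. There are finite covers $\mathcal Q_1,\mathcal Q_2,\dots$ of $A$ by $b$-adic cubes meeting $A$, with no cube repeated and with sides tending to zero, such that
\[
\nu:=\sum_n\nu_n,\qquad\nu_n:=\sum_{Q\in\mathcal Q_n}\ell(Q)^{-\alpha}1_Q\,dx,
\]
is finite and satisfies $\nu(B(x,r))\lesssim r^{d-\alpha}$.
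\end{lemma}

\begin{proof}
Put $\ell_0=1$. Given $\ell_{n-1}$, take a finite cover with $\sum\ell(Q)^{d-\alpha}\leq(\ell_{n-1}/2)^{d-\alpha}$, and let $\ell_n$ be its smallest side. Let $\mathcal Q_n$ minimize this sum among the covers by cubes of side at least $\ell_n$. By minimality its cubes are disjoint, and $\nu_n(Q)\leq\ell(Q)^{d-\alpha}$ for every $b$-adic cube $Q$. If $Q$ has side $\ell$, then
\[
\ell^{\alpha-d}\nu_n(Q)\leq\min\{1,(\ell/\ell_n)^\alpha,(\ell_{n-1}/\ell)^{d-\alpha}\}.
\]
Since $\ell_n\leq\ell_{n-1}/2$, the sum over $n$ is bounded.
\end{proof}

\section{Energy Estimates for Positive Measures}\label{energy}
We begin with the estimate for slices. For a unit vector $v$ and a power of two $r\geq2$, let
\[
W_v:=r\,1_{\{|x\cdot v|\leq1/r,\ |x|\leq1\}}.
\]

\begin{lemma}\label{slabs}
Let $0\leq f\in L^1(\R^d)$, and let $m_v\geq0$ be measurable functions indexed by a finite set of unit vectors. Suppose $\sum_{v\in U}m_v\leq Mu^{-t}$ for every power of two $u\in[1,r]$ and every cap $U$ of radius $1/u$. Then, with the last sum taken over such $u$,
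\[
\sum_v\langle fm_v,W_v*f\rangle\lesssim M\log r\sum_uu^{-t}E_u(f).
\]
\end{lemma}

\begin{proof}
The left side is at most the sum of the same expressions for the functions $f1_{3Q}$, where $Q$ runs over the unit cubes. By \eqref{majorant} and positivity, $\sum_QE_u(f1_{3Q})\lesssim E_u(f)$. So we may assume that $f$ is supported in a cube of side $3$. For powers of two $w\leq r$ put
\[
I(w):=\sum_v\iint\psi_w((x-y)\cdot v)\,\chi(x-y)\,f(x)m_v(x)f(y)\,dx\,dy.
\]
It suffices to bound $I(r)$.

Write $\psi_w=\sum_{u\leq w}\psi_w*k_u$, where the $k_u$ are the usual Littlewood--Paley kernels on $\R$. Their spectra lie in $\{u/2\leq|s|\leq2u\}$, or in $[-2,2]$ for $u=1$. Fix $u$, and partition the directions into groups $U$ contained in caps of radius $1/u$ with $1/u$-separated centers $v_U$.

For $v\in U$, the kernel $(\psi_w*k_u)(x\cdot v)\chi(x)$ has spectrum in
\[
T_U:=\{sv_U:s\in\operatorname{supp}\widehat{k_u}\}+B_3.
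\]
It is bounded by a multiple of $\omega_U(x):=\psi_u(x\cdot v_U)(1+|x|)^{-d}$. Define $f_U$ by $\widehat{f_U}=1_{T_U}\widehat f$, and let $m_U=\sum_{v\in U}m_v$. The contribution of $u$ to $I(w)$ is at most a multiple of
\[
\sum_U\|(fm_U)*\omega_U\|_2\,\|f_U\|_2.
\]
The sets $T_U$ have bounded overlap, so $\sum_U\|f_U\|_2^2\lesssim E_u(f)$. On bounded sets we have $\omega_U*\omega_U(x)\lesssim\psi_u(x\cdot v)\chi(x)$ for every $v\in U$. Therefore
\[
\sum_U\|(fm_U)*\omega_U\|_2^2\leq Mu^{-t}\sum_U\langle fm_U,f*\omega_U*\omega_U\rangle\lesssim Mu^{-t}I(u).
\]
We conclude that $I(w)\lesssim\sum_{u\leq w}(Mu^{-t}E_u(f)I(u))^{1/2}$. Take the maximum over $w$, divide by its square root, and apply the Cauchy--Schwarz inequality.
\end{proof}

We call a cone $Z\subset\R^d$, $d\geq2$, \emph{irreducible} if $\beta(Z\cap H)<\beta(Z)$ for every hyperplane $H\ni0$, both exponents being computed in $\R^d$. For the rest of this section $Z$ is irreducible and $\beta=\beta(Z)$, so that $\beta>0$. For $\mu\in\PP(Z)$ and a cube $Q$, let
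\[
e(Q):=\int_Q(\mu*\varphi_{1/\ell(Q)})^2\,dx.
\]

\begin{lemma}\label{onestep}
There are $c_0\in(0,1)$ and $C$, depending only on $Z$, with the following property. Let $\mu\in\PP(Z)$, let $Q$ be a $b$-adic cube of side at most $1/2$, and let $v\in\Sph$. The children $Q'$ of $Q$ can be divided into $v$-thin and $v$-thick ones in such a way that:
\begin{enumerate}
\item $\sum_{Q'}e(Q')\leq CA(b)e(Q)$ and $\sum_{Q'\text{ thick}}e(Q')\leq Cb^{-c_0}A(b)e(Q)$;
\item a line whose direction is within $1/b$ of $v$ passes within distance $\ell(Q)/b$ of at most $Cb^{1-c_0}$ thin children.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_v$ be the image of $\psi(s)\,ds$ under $s\mapsto sv$. We first show that, for some $c_0\in(0,1)$ with $3c_0\leq\beta$,
\begin{align}\label{gap}
E_u(\mu*\lambda_v)\lesssim u^{\beta-3c_0}\|\mu\|^2\qquad\text{for all }v\in\Sph,\ \mu\in\PP(Z).
\end{align}
Given $v_0$, Lemma \ref{basic}(1) provides a cone $Y=(Z\cap v_0^\perp)^\delta$ with $\beta(Y)<\beta$. There is an $L$ such that, for all $v$ near $v_0$,
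\[
(Z+B_2)\cap\{|\xi\cdot v|\leq1\}\subset Y\cup B_L.
\]
Otherwise an unbounded sequence of points outside $Y$ would have directions converging to a point of $Z\cap v_0^\perp$. The left side contains the spectrum of $\mu*\lambda_v$. So \eqref{gap} follows from \eqref{dilation} and the compactness of $\Sph$.

Now rescale so that $Q=[0,1)^d$. Then $\varphi\mu\in\PP(Z)$, and its mass $m$, which we may assume positive, satisfies $m^2\approx e(Q)$. Put $f=(\varphi\mu)*\varphi_b$. By \eqref{tails}, $\mu*\varphi_b\lesssim f+m$ on $Q$, and this gives the first bound in (1).

Call a child thin if $f>b^{c_0}f*\lambda_v$ at its center. By \eqref{gap}, the thick children have total energy at most a multiple of
\[
b^{2c_0}\|f*\lambda_v\|_2^2+m^2\lesssim b^{\beta-c_0}m^2.
\]
Since $b^\beta\lesssim A(b)$ by \eqref{beta}, this completes (1).

The children in (2) lie within $O(1/b)$ of a line parallel to $v$. Let $I>0$ be the integral of $f$ over the part of that line in a large fixed ball. At the center of each of these children $f*\lambda_v\gtrsim I$, and so $f\gtrsim b^{c_0}I$. On the other hand, the sum of the values of $f$ at these centers is $O(bI)$. This proves (2).
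\end{proof}

Iterating Lemma \ref{onestep}, we find a set which carries the energy and on which no function has many approximate periods.

\begin{lemma}\label{flattening}
Let $0<\delta<1$. There is $c_1>0$ with the following property. For every $r\geq2$ and every $\mu\in\PP(Z)$ with $\|\mu\|\leq1$, there is a Borel set $E$ such that
\begin{align}\label{offE}
\int_{\R^d\setminus E}(\mu*\varphi_r)^2\lesssim r^{\beta-c_1}
\end{align}
and
\begin{align}\label{onE}
\|K*g\|_2\lesssim\big(r^{-c_1}\|K\|_1+r^{\delta-d}\|K\|_\infty\big)\|g\|_2
\end{align}
whenever $g$ vanishes outside $E$ and $K$ is supported in a unit cube.
\end{lemma}

\begin{proof}
Let $N=\lceil10d/\delta\rceil$ and $q=\lceil8d/c_0\rceil$. Let $b$ be a power of two, large in terms of $Z$ and $\delta$, and put
\[
p=b^{2q},\qquad D=b^{Nq}.
\]
We may assume that $r=D^n=b^m$ with $n$ large, where $m=Nqn$. Set $J=\lceil\delta n/(4d)\rceil$. In Steps 1--3 the constants $C$ do not depend on $b$.

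\emph{Step 1: The set $E$.} Fix a $1/b$-net of $\Sph$ with at most $Cb^d$ points. An itinerary is a choice of $J$ disjoint intervals of $q$ consecutive generations in $\{2,\dots,m\}$, with one direction from the net for each interval. Call a cube of generation $m$ bad if, for some itinerary, at least $Jq/4$ of its ancestors in these intervals are thick for the corresponding directions. Let $E$ be the complement of the union of the bad cubes.

There are at most $2^m(Cb^d)^J$ itineraries and at most $2^m$ choices of the thick generations. The cubes of generation one have total energy at most $A(b)$. By Lemma \ref{onestep}(1), the left side of \eqref{offE} is at most
\[
(CA(b))^m\,b^{dJ-c_0Jq/4}\leq(CA(b))^m\,b^{-c_0Jq/8}\leq\big(CA(b)\,b^{-c_0\delta/(32dN)}\big)^m.
\]
As $A(b)=b^{\beta+o(1)}$, this proves \eqref{offE} for large $b$.

\emph{Step 2: Binary trees.} We claim that every $S\subset r^{-1}\mathbb Z^d\cap[0,1)^d$ with $\#S\geq r^\delta$ contains distinct points $x_\omega$, $\omega\in\{0,1\}^J$, with the following property. There are vectors $h_i$ with $1/(2r)\leq|h_i|\leq b^{-q-1}$ such that
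\begin{align}\label{tree}
|x_\omega-x_{\omega'}-(\omega_i-\omega_i')h_i|\leq|h_i|/p\quad\text{if }\omega_j=\omega_j'\text{ for all }j<i.
\end{align}

Choose a set $\mathcal N$ of at most $Cp^d\log D$ vectors such that each $w$ with $1\leq|w|\leq\sqrt d\,D$ lies within $|h|/(2p)$ of some $h\in\mathcal N$. Consider a $D$-adic cube whose children have side $s$. If more than $(Cp)^d$ children meet $S$, the centers of two of them differ by $sw$ with $|w|\geq4\sqrt d\,p$. In that case label the cube by a vector $h\in\mathcal N$ associated with $w$. Differences between points of the two children then lie within $s|h|/p$ of $sh$, and each child has diameter at most $s|h|/p$. Give all other cubes the label $0$.

Go through the generations from the finest to the coarsest. At each one, compute the labels from the points which remain, and keep only the cubes whose label accounts for the most points. Deleting a cube does not affect the surviving cubes of the same or finer generations. In the end each generation has a single label. If $J'$ of these labels are nonzero, then
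\[
r^\delta(\#\mathcal N+1)^{-n}\leq D^{dJ'}(Cp)^{dn}.
\]
Since $D^{\delta/2}\geq b^{5dq}\geq Cp^{2d}\log D$, we obtain $J'\geq\delta n/(2d)\geq J+1$.

Select $J$ of these generations, not including the top one. Follow the two chosen children at the selected generations and a single child at the others. This produces the points $x_\omega$, the $h_i$ being the vectors $sh$.

\emph{Step 3: Sums of points of a tree avoid $E$.} Let $X$ be the sum of $p$ independent random points $x_{\omega^1},\dots,x_{\omega^p}$, each uniformly distributed on the tree. We claim that
\begin{align}\label{avoid}
\mathbb P(y+X\in E)\leq2^{-J}\qquad\text{for every }y\in\R^d.
\end{align}

Define $j_i$ by $b^{-j_i-1}<|h_i|\leq b^{-j_i}$. By \eqref{tree}, $|h_{i+1}|\leq|h_i|/(p-1)$. Hence the intervals $\{j_i-q+1,\dots,j_i\}$ are disjoint subsets of $\{2,\dots,m\}$. Together with the net directions nearest to $h_i/|h_i|$, they form an itinerary.

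Let $\mathcal F_i$ be generated by the first $i$ coordinates of $\omega^1,\dots,\omega^p$. Let $X_{i-1}$ be the sum obtained from $X$ when the coordinates from the $i$th onward are replaced by zero. The binomial variable $n_i=\omega_i^1+\dots+\omega_i^p$ is independent of $\mathcal F_{i-1}$, and \eqref{tree} gives
\[
|X-X_{i-1}-n_ih_i|\leq|h_i|\leq b^{-j_i}.
\]
Let $\mathcal E_i\in\mathcal F_i$ be the event that $y+X_{i-1}+n_ih_i$ is within $b^{-j_i}$ of a cube of generation $j_i$ which has at least $q/2$ thin ancestors in the $i$th interval. If $y+X\in E$, at least $J/2$ of these events occur.

Condition on $\mathcal F_{i-1}$, and split the values of $n_i$ into blocks of $b^q=\sqrt p$ consecutive integers. The points of one block lie on a segment which comes near $O(1)$ cubes of generation $j_i-q$. By Lemma \ref{onestep}(2), the segment comes within $b^{-j_i}$ of at most $C^qb^{q-c_0q/2}$ cubes of the kind described in $\mathcal E_i$. Each such cube accounts for $O(b)$ values of $n_i$. The sum over the blocks of the largest binomial probability in the block is $O(p^{-1/2})$. Thus
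\[
\mathbb P(\mathcal E_i\mid\mathcal F_{i-1})\leq C^qb^{1-c_0q/2}\leq1/16
\]
for large $b$. The probability in \eqref{avoid} is therefore at most $2^J16^{-J/2}=2^{-J}$.

\emph{Step 4: Conclusion.} Let $\rho$ be the uniform probability on a tree, and let $X'$ be an independent copy of $X$. Suppose $\|g\|_2=1$ and $g$ vanishes outside $E$. By Jensen's inequality, the Cauchy--Schwarz inequality and the symmetry of $X-X'$,
\[
\|\rho*g\|_2^{2p}\leq\int|\widehat\rho\,|^{2p}|\widehat g|^2\leq\int|g(y)|^2\,\mathbb P(y+X-X'\in E)\,dy\leq2^{-J}.
\]
Hence $\|\rho*g\|_2\leq r^{-c_1}$ for some $c_1>0$.

From any $S\subset r^{-1}\mathbb Z^d\cap[0,1)^d$ we may remove trees until fewer than $r^\delta$ points remain. It follows that
\[
\Big\|\sum_{x\in S}g(\cdot-x)\Big\|_2\leq r^{-c_1}\#S+r^\delta.
\]
Integration over the cosets of $r^{-1}\mathbb Z^d$ gives \eqref{onE} for characteristic functions $K$. For general $K$, apply this to $|g|$ and the level sets of $|K|$.
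\end{proof}

\section{The Bush Lemma and an Uncertainty Principle}\label{bush}
For a compact set $\Theta\subset\Sph$ we define a bush of tubes and its energy by
\[
X_u(\Theta):=\bigcup_{\theta\in\Theta}\big([-u,u]\theta+B_2\big),\qquad
A(u;\Theta):=\sup_{\mu\in\PP(Z),\ \|\mu\|\leq1}\int_{X_u(\Theta)}|\widehat\mu|^2.
\]
Thicker tubes are controlled by \eqref{zoom}. For $r\geq2$ and $\mu\in\PP(Z)$ it gives
\begin{align}\label{thick}
\int_{\bigcup_{\theta\in\Theta}([-ru,ru]\theta+B_r)}|\widehat\mu|^2\lesssim A(r)A(u;\Theta)\|\mu\|^2.
\end{align}

A \emph{patch} is a set $\{\theta\in U:H(\theta)=0\}$, where $U$ is a closed cap and $H$ is a smooth real function on $\R^d\setminus\{0\}$, homogeneous of degree zero, with $\nabla H\neq0$ on $U$.

\begin{lemma}[Bush lemma]\label{bushlemma}
Let $Z$ be irreducible and $\beta=\beta(Z)$.
\begin{enumerate}
\item For every $t<\min\{\beta,d-1\}$ there is $c>0$ such that $A(u;\Theta)\lesssim u^{\beta-c}$ whenever $u\geq2$ and $\#\Theta\leq u^t$.
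\item There is $c>0$ such that $A(u;\Theta)\leq C_\Theta u^{\beta-c}$ for every patch $\Theta$ and every $u\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in\PP(Z)$ with $0<\|\mu\|\leq1$. Let $r$ be a large power of two, and put
\[
R=r^2,\qquad X=X_R(\Theta)\setminus B_{R/4},\qquad f=\mu*\varphi_r.
\]
In both parts we shall prove an estimate of the form
\begin{align}\label{shell}
\int_X|\widehat\mu|^2\lesssim r^{2\beta-c}.
\end{align}
This gives a power gain for $A(u;\Theta)$ as soon as it applies to all $R\geq u^\lambda$, for a fixed $\lambda\in(0,1)$. Indeed, $X_u(\Theta)$ is covered by $B_{u^\lambda}$ and by $O(\log u)$ such sets $X$ with $R\lesssim u$, and $\beta>0$.

Let $g_\xi$ be as in \eqref{gdef}, and set
\[
\mathcal S=\{r/8\leq|\xi|\leq2r\},\qquad Y_\xi=\{\eta\in B_r:r\xi+\eta\in X\}.
\]
By \eqref{zoom}, and because $\mu^{y,r}\in\PP(Z)$,
\begin{align}\label{local}
\int_X|\widehat\mu|^2\approx\int_{\mathcal S}\int_{Y_\xi}|\widehat{g_\xi}|^2\,d\eta\,d\xi,\qquad\int_{\mathcal S}|g_\xi(y)|^2\,d\xi\lesssim A(r)f(y)^2.
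\end{align}
Recall also that $\|f\|_2^2\leq A(r)=r^{\beta+o(1)}$. If $\widehat K\geq1_{Y_\xi}$, then for every $\tilde g\in L^2$,
\begin{align}\label{split}
\int_{Y_\xi}|\widehat{g_\xi}|^2\leq2\|g_\xi-\tilde g\|_2^2+2\langle|\tilde g|,|K|*|\tilde g|\rangle.
\end{align}
To build such kernels, fix $w\in C_c^\infty(B_{1/4})$ with $\widehat w\geq1_{B_2}$. Given a unit vector $v$, we write $x^\perp=x-(x\cdot v)v$.

\emph{Proof of (2).} By Taylor's formula for $H$, the part of the cone over $\Theta$ in the ball $r\xi+B_{2r}$ lies within distance $O(r^2/R)=O(1)$ of at most two affine hyperplanes. We may therefore take for $K$ a sum of $O(1)$ modulations of kernels $r^{d-1}w((x\cdot v)v+rx^\perp)$. Then $\|K\|_1\lesssim1$ and $\|K\|_\infty\lesssim r^{d-1}$. Apply Lemma \ref{flattening} with $\delta=1/2$, and take $\tilde g=1_Eg_\xi$ in \eqref{split}. By \eqref{local} we obtain \eqref{shell}, with $c$ independent of $\Theta$.

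\emph{Proof of (1).} Let $t_0$ be the supremum of the exponents $t$ for which the conclusion holds. It holds vacuously for $t<0$, so $t_0\geq0$. Suppose that $t_0<\min\{\beta,d-1\}$. Let $c_1$ and $E$ be given by Lemma \ref{flattening} for
\[
\delta=\tfrac12\min\{1,d-1-t_0\},\qquad\text{and put}\qquad\epsilon=\frac{\min\{c_1,\delta\}}{2(d+5)}.
\]
We prove \eqref{shell} whenever $\#\Theta\leq R^{t_0+\epsilon}$. With $\lambda=(t_0+\epsilon/2)/(t_0+\epsilon)$, this yields the conclusion for $t=t_0+\epsilon/2$, a contradiction.

\emph{Step 1: Removing concentrated directions.} Let $v$ run over a maximal $1/r$-separated subset of $\Sph$. Let $v(\xi)$ be a point of this set nearest to $\xi/|\xi|$, and define
\[
G_v(y)^2:=\int_{\{\xi\in\mathcal S:\,v(\xi)=v\}}|g_\xi(y)|^2\,d\xi.
\]
Suppose $r^\epsilon\leq u\leq r$, and $\mathcal U$ is a union of $O(u^{t_0-\epsilon})$ caps of radius $1/u$. Apply \eqref{thick} to $\mu^{y,r}$, with $4r/u$ in place of $r$, and use the conclusion for $t_0-\epsilon/2$. This gives, for some $c,c'>0$,
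\begin{align}\label{few}
\sum_{v\in\mathcal U}G_v(y)^2\lesssim A(4r/u)\,u^{\beta-c}f(y)^2\lesssim r^{\beta-c'}f(y)^2.
\end{align}

For each power of two $u\in[r^\epsilon,r]$, fix a cover of $\Sph$ by caps of radius $1/u$ with bounded overlap. Call such a cap $U$ heavy at $y$ if
\[
\sum_{v\in U}G_v(y)^2>u^{\epsilon-t_0}A(r)f(y)^2.
\]
By \eqref{local} there are $O(u^{t_0-\epsilon})$ heavy caps of radius $1/u$.

There is a constant $C_0$ such that, if $\xi\in\mathcal S$ and $\R\theta+B_2$ meets $r\xi+B_r$, then one of $\pm\theta$ is within $C_0/r$ of $v(\xi)$. Put $N=r^{t_0+3\epsilon}$. Call $v$ crowded if more than $N$ points of $\Theta\cup-\Theta$ are within $C_0/r$ of it. There are $O(R^{t_0+\epsilon}/N)=O(r^{t_0-\epsilon})$ crowded directions.

If $v$ is crowded, let $E_v=\emptyset$. Otherwise let $E_v$ be the set of $y\in E$ such that $v$ lies in no cap which is heavy at $y$. Put $\tilde g_\xi=1_{E_{v(\xi)}}g_\xi$. By \eqref{offE}, \eqref{local} and \eqref{few}, for some $c''>0$,
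\begin{align}\label{first}
\int_{\mathcal S}\|g_\xi-\tilde g_\xi\|_2^2\,d\xi\lesssim A(r)r^{\beta-c_1}+r^{\beta-c'}A(r)\log r\lesssim r^{2\beta-c''}.
\end{align}

\emph{Step 2: The remaining slices are thin.} Let $m_v=1_{E_v}G_v^2/(A(r)f^2)$. These functions satisfy the hypothesis of Lemma \ref{slabs} with $t=t_0$ and $M\lesssim r^{d\epsilon}$. For $u\geq r^\epsilon$ this holds because the heavy caps have been removed, and for smaller $u$ it follows from $\sum_vm_v\lesssim1$.

We use the Cauchy--Schwarz inequality in $\xi$, then $2\sqrt{m_v(x)m_v(y)}\leq m_v(x)+m_v(y)$, and then Lemma \ref{slabs}. Since $E_u(f)\leq A(u)$ and $t_0\leq\beta$, we find
\begin{align}\label{second}
\int_{\mathcal S}\langle|\tilde g_\xi|,W_{v(\xi)}*|\tilde g_\xi|\rangle\,d\xi\leq A(r)\sum_v\langle fm_v,W_v*f\rangle\lesssim r^{2\beta-t_0+(d+1)\epsilon}.
\end{align}

\emph{Step 3: The kernel.} Fix $\xi\in\mathcal S$ such that $v=v(\xi)$ is not crowded. The set $Y_\xi$ is covered by at most $N$ tubes of radius $2$ and length $O(r)$, whose directions are within $C_0/r$ of $v$. A maximal $1$-separated subset $\{\zeta_j\}$ of its projection onto $v^\perp$ therefore has $O(N)$ points. Define
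\[
K(x):=r\,w\big(r(x\cdot v)v+x^\perp\big)\sum_je^{2\pi ix\cdot\zeta_j}.
\]
Then $1_{Y_\xi}\leq\widehat K\lesssim1$ and $\int\widehat K\lesssim Nr$. Hence $\|K\|_\infty\lesssim Nr$ and $\|K\|_2^2\lesssim Nr$.

Let $K'$ be the restriction of $|K|$ to the set where $|K|>Nr^{1-c_1/2}$. Then
\[
|K|\leq Nr^{-c_1/2}W_v+K',\qquad\|K'\|_1\leq\frac{\|K\|_2^2}{Nr^{1-c_1/2}}\lesssim r^{c_1/2}.
\]
The function $\tilde g_\xi$ vanishes outside $E$, and $Nr^{1+\delta-d}\leq r^{3\epsilon-\delta}$. So \eqref{onE} gives
\[
\langle|\tilde g_\xi|,K'*|\tilde g_\xi|\rangle\lesssim(r^{-c_1/2}+r^{3\epsilon-\delta})\|g_\xi\|_2^2.
\]

Insert these bounds in \eqref{split} and integrate over $\mathcal S$. For crowded directions $\tilde g_\xi=0$, and only the first term of \eqref{split} is present. By \eqref{local}, \eqref{first} and \eqref{second},
\[
\int_X|\widehat\mu|^2\lesssim r^{2\beta-c''}+r^{2\beta-c_1/2+(d+4)\epsilon}+(r^{-c_1/2}+r^{3\epsilon-\delta})A(r)^2.
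\]
By the choice of $\epsilon$, this is \eqref{shell}.
\end{proof}

We can now prove the uncertainty principle.

\begin{theorem}\label{uncertainty}
Let $Z\subset\R^d$ be a cone. There is a subspace $V$ for which one of the following holds:
\begin{enumerate}
\item $V\subset Z$ and $\dim V\geq\beta(Z)$;
\item $\dim V\geq2$, and the set $Z\cap V\cap\Sph$ has Hausdorff dimension at least $\beta(Z)$, even after any countable union of patches of the sphere $V\cap\Sph$ is removed.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $d$. If $Z=\{0\}$ or $Z=\R^d$, the first alternative holds with $V=Z$, and this covers $d=1$. If $Z$ is not irreducible, we use Lemma \ref{basic}(2) and the induction hypothesis. So let $Z\neq\R^d$ be irreducible. By Lemma \ref{basic}(3), $0<\beta\leq d-1$. We prove the second alternative with $V=\R^d$.

Suppose instead that $Z\cap\Sph$ is covered by countably many patches and by a set of dimension less than some $t<\beta$. Choose $c\in(0,\beta)$ valid in both parts of Lemma \ref{bushlemma}, and put $\beta'=\beta-c/2$. Let $\epsilon>0$. We claim that there are compact sets $\Theta_j$ and numbers $u_j\geq4$ such that the open $1/u_j$-neighborhoods of the $\Theta_j$ cover $Z\cap\Sph$, and
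\[
\sum_jA(u_j;\Theta_j)\,u_j^{-\beta'}\leq\epsilon.
\]
For a patch it suffices to take $u_j$ large. The remaining set can be covered by open caps of radii $2^{-n}$, $n\geq n_0$, with at most $2^{nt}$ caps of each radius and $n_0$ as large as we wish. The centers of the caps of radius $2^{-n}$ form one of the $\Theta_j$, and they contribute $O(2^{-nc/2})$. This proves the claim.

By compactness finitely many $j$ suffice. Hence, for all large $R$,
\[
(Z+B_2)\cap B_R\subset\bigcup_j\bigcup_{\theta\in\Theta_j}\big([-2R,2R]\theta+B_{2R/u_j}\big).
\]
By \eqref{thick}, with $C=C(d)$,
\[
\frac{A(R)}{R^{\beta'}}\leq\frac{C}{R^{\beta'}}\sum_jA(2R/u_j)A(u_j;\Theta_j)\leq2^dC\epsilon\sup_{1\leq u\leq R/2}\frac{A(u)}{u^{\beta'}}.
\]
If $2^dC\epsilon\leq1$, it follows that $A(R)\lesssim R^{\beta'}$. This contradicts \eqref{beta}.
\end{proof}

\section{Riesz Products and Cones without Planes}\label{riesz}
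In this section we show that the second alternative of Theorem \ref{uncertainty} really occurs.

\begin{lemma}\label{product}
Let $0<t<d-1$ and $\epsilon>0$. There are a cone $Z$ and a positive $\mathbb Z^d$-periodic measure $\sigma$ with spectrum in $Z$ such that:
\begin{enumerate}
\item $\dimH(Z\cap\Sph)\leq t$;
\item $Z$ meets every great circle in a set of dimension less than one;
\item $\sigma(A)>0$ for a compact set $A$ with $\dimH A\leq d-t+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=t/(d-1)<1$, and fix $n\geq d$ with $\gamma(n+d-2)<n$. Constants may depend on $n$ and $d$. Let $N$ be a large integer, and let $M$ be the largest integer with $2M+1\leq N^\gamma$. For $1\leq j\leq n$ and $1\leq q\leq d-1$ define
\[
v_j=(1,j,\dots,j^{d-1}),\qquad w_{j,q}=e_{q+1}-je_q,
\]
\[
\Lambda_j=\Big\{\sum_qn_qw_{j,q}:n_q\in\mathbb Z,\ |n_q|\leq M\Big\}.
\]
Extend these definitions to all $j\in\mathbb Z$ with period $n$. Then $\Lambda_j\subset v_j^\perp$ and $\#\Lambda_j\leq N^t$. For large $N$ we also have $\Lambda_j\subset B_{N/8}$.

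\emph{The cone.} Let $K$ be the compact set of all sums
\[
\sum_{j\geq0}N^{-j}\lambda_j,\qquad\lambda_j\in\Lambda_{i-j},\quad\lambda_0\neq0,\quad1\leq i\leq n.
\]
The terms with $j\geq1$ add up to a vector of length at most $1/4$. Hence $0\notin K$, and $Z:=\R K$ is closed. For every $m$, the set $K$ is covered by $nN^{tm}$ balls of radius $N^{1-m}$. Since radial projection is Lipschitz on $K$, this proves (1).

Let $P$ be a two dimensional subspace. Any $d-1$ of the vectors $v_1,\dots,v_n$ are linearly independent, so they cannot all lie in $P^\perp$. By compactness there is $c>0$, independent of $P$, such that all but at most $d-2$ of these vectors have a projection onto $P$ of length at least $c$.

Consider a point of $K\cap P$. Once $i$ and $\lambda_0,\dots,\lambda_{j-1}$ are given, the digit $\lambda_j$ lies within distance $1$ of a determined translate of $P$. This leaves $O(M^2)$ choices. If the projection of $v_{i-j}$ has length at least $c$, the condition $\lambda_j\perp v_{i-j}$ confines $\lambda_j$ to a bounded neighborhood of a line, which leaves $O(M)$ choices. Each period therefore offers at most $CM^{n+d-2}$ choices, and
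\[
\dimH(K\cap P)\leq\frac{\gamma(n+d-2)}{n}+\frac{C}{\log N}<1
\]
for large $N$. Since $Z\cap P=\{0\}\cup\R(K\cap P)$, this proves (2).

\emph{The measure.} Let $\mathcal J\geq0$ be a Jackson kernel. It is a trigonometric polynomial of degree at most $M$ with mean one and $\int_0^1\mathcal J(s)\sin^2(\pi s)\,ds\lesssim M^{-2}$. The function $f_j(x)=\prod_q\mathcal J(w_{j,q}\cdot x)$ has mean one and spectrum in $\Lambda_j$.

The finite sums $\sum_{j\geq0}N^j\lambda_j$ with $\lambda_j\in\Lambda_j$ are all distinct. Hence the products $\prod_{0\leq j<m}f_j(N^jx)$ converge weakly to a probability measure $\sigma$ on the torus. Its Fourier coefficients are
\[
\widehat\sigma\Big(\sum_jN^j\lambda_j\Big)=\prod_j\widehat{f_j}(\lambda_j),
\]
and they vanish at all other points. Every nonzero frequency is a multiple of a point of $K$. So the periodic extension of $\sigma$ has spectrum in $Z$.

Let $G_j(x)=M^2\sum_q\sin^2(\pi w_{j,q}\cdot x)$. Its spectrum lies in $\Lambda_j$, and therefore
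\[
\int G_j(N^jx)\,d\sigma(x)=\int G_jf_j\,dx\leq C_1.
\]
By Markov's inequality, the set
\[
A_m=\Big\{x\in[0,1)^d:\sum_{0\leq j<m}G_j(N^jx)\leq2C_1m\Big\}
\]
has measure at least $1/2$. The same is then true of $\limsup_mA_m$.

The function $\sqrt{G_j}$ has Lipschitz constant $O(M)$, and $M\leq N$. Summing over the $N^d$ subcubes $Q$ of $[0,1)^d$ of side $1/N$, we find
\[
\sum_Q\sup_Qe^{-G_j}\lesssim N^d\int_{[0,1)^d}e^{-G_j/2}\,dx\lesssim N^dM^{1-d}\lesssim N^{d-t}.
\]
An $N$-adic cube of side $N^{-m}$ is specified by the subcubes $Q_0,\dots,Q_{m-1}$ which contain $N^jx$ modulo $\mathbb Z^d$. If it meets $A_m$, then $\prod_j\sup_{Q_j}e^{-G_j}\geq e^{-2C_1m}$. Thus at most $(CN^{d-t})^m$ such cubes meet $A_m$, and
\[
\dimH\limsup_mA_m\leq d-t+\frac{\log C}{\log N}.
\]
Taking $N$ large and passing to a compact subset, we obtain (3).
\end{proof}

\section{Fractional Integration and Dimension Estimates}\label{proofs}
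We now return to vector measures. Let $Z_a=\{0\}\cup\R\Sigma_a$ and $\beta(\Omega)=\sup_a\beta(Z_a)$. Let $\Pi(\xi)$ be the orthogonal projection onto $\Omega(\xi/|\xi|)$. With $P_s=e^{-s\sqrt{-\Delta}}$ the Poisson semigroup, we define the Riesz potential pointwise by
\[
I_\alpha F=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}P_sF\,ds.
\]
For a $b$-adic cube $Q$ of side $\ell$, put
\[
H(Q):=\sup\{|P_sF(x)|:x\in Q,\ \ell\leq s\leq b\ell\}.
\]

\begin{lemma}\label{dichotomy}
Let $\gamma>\beta(\Omega)$. There are $b$ and $m$ such that, for every $F\in M^\Omega$, the children $Q'$ of each $b$-adic cube $Q$ of side $\ell$ satisfy at least one of
\begin{align}
\sum_{Q'}H(Q')^2|Q'|&\leq b^\gamma H(Q)^2|Q|,\label{flat}\\
\max_{Q'}H(Q')&\leq m\inf_Q\big(P_{\ell-b^{-m}\ell}|P_{b^{-m}\ell}F|-|P_\ell F|\big).\label{convex}
\end{align}
\end{lemma}

\begin{proof}
Fix $\gamma'\in(\beta(\Omega),\gamma)$. Given $a$ and $\delta>0$, continuity of $\Omega$ gives $Z_{a'}\subset Z_a^\delta$ for $a'$ near $a$. By Lemma \ref{basic}(1) and compactness, $A_{Z_a}(u)\leq Cu^{\gamma'}$ uniformly in $a$.

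Let $b$ be large, and suppose that the conclusion fails for each $m\geq2$. After rescaling, it fails on $Q=[0,1)^d$ for a measure $F_m$, with \eqref{convex} violated at a point $x_m\in Q$. Put $G_m=P_{b^{-m}}F_m$, and normalize so that $P_{1-b^{-m}}|G_m|(x_m)=1$. Then $\int\varphi|G_m|\lesssim1$, so the numbers $H_m(Q')$ are bounded in terms of $b$. The failure of \eqref{convex} now gives $|P_1F_m(x_m)|\to1$.

Along a subsequence, $P_1F_m(x_m)\to a$ with $|a|=1$, and $|G_m|\,dx$ converges weakly to a measure $\sigma$ with $\int\varphi\,d\sigma\lesssim1$. The normalization shows that $\int\varphi\,(|G_m|-\operatorname{Re}\langle G_m,a\rangle)\to0$. By the identity $|z-a|z||^2=2|z|(|z|-\operatorname{Re}\langle z,a\rangle)$ and the Cauchy--Schwarz inequality,
\[
\int\varphi\,\big|G_m-a|G_m|\big|\to0.
\]
Thus $G_m\to a\sigma$ as tempered distributions, and $(I-\Pi)a\,\widehat\sigma=0$ away from the origin. As $\sigma$ is real, its spectrum is symmetric, and so it lies in $Z_a$. Therefore $\varphi\sigma\in\PP(Z_a)$.

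Let $x_{Q'}$ be the center of $Q'$, and let $u$ run over the powers of two in $[1,b]$. By \eqref{tails}, with a constant independent of $b$,
\[
\limsup_mH_m(Q')\lesssim1+\max_u\,(\varphi\sigma)*\varphi_u(x_{Q'}).
\]
Hence
\[
\limsup_m\sum_{Q'}H_m(Q')^2|Q'|\lesssim1+\sum_uE_u(\varphi\sigma)\lesssim b^{\gamma'}.
\]
Since $\liminf_mH_m(Q)\geq1$, this contradicts the failure of \eqref{flat} when $b$ is large.
\end{proof}

\begin{proposition}\label{transfer}
Let $\beta(\Omega)<\alpha<d$. Then \eqref{trace} holds on $M^\Omega$, and $|F|\ll\mathcal H^{d-\alpha}$ for every $F\in M^\Omega$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dichotomy} with $\gamma<\alpha$. For $\nu$ as in \eqref{trace} we prove the stronger estimate
\begin{align}\label{carleson}
\sum_QH(Q)\ell(Q)^\alpha\nu(Q)\lesssim\|F\|.
\end{align}
It suffices to sum over the generations $j\geq j_0$, with a bound independent of $j_0$.

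Call a cube a root if it has generation $j_0$, or if its parent fails \eqref{flat}. For the first kind, $H(Q)\lesssim\inf_QP_{\ell(Q)}|F|$. For the second kind we use \eqref{convex}, in which the function on the right is nonnegative. We obtain
\begin{align}\label{roots}
\sum_{Q\text{ root}}H(Q)|Q|\lesssim\|F\|+\sum_j\big(\|P_{b^{-j-m}}F\|_1-\|P_{b^{-j}}F\|_1\big)\lesssim\|F\|.
\end{align}

Assign each cube to the smallest root containing it. Consider the cubes of side $\ell=b^{-n}\ell(Q_0)$ assigned to a root $Q_0$. Iteration of \eqref{flat} and the growth condition on $\nu$ give
\[
\sum H(Q)^2|Q|\leq b^{n\gamma}H(Q_0)^2|Q_0|,\qquad\sum\ell^{2\alpha-d}\nu(Q)^2\lesssim\ell^\alpha\nu(Q_0)\lesssim b^{-n\alpha}|Q_0|.
\]
By the Cauchy--Schwarz inequality, these cubes contribute at most a multiple of $b^{n(\gamma-\alpha)/2}H(Q_0)|Q_0|$ to \eqref{carleson}. Summing over $n$ and using \eqref{roots}, we obtain \eqref{carleson}.

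Next, the Poisson kernel is an average of normalized characteristic functions of centered balls. So Besicovitch's differentiation theorem implies that $|P_sF(x)|\geq\frac12P_s|F|(x)$ for $|F|$-almost every $x$ and all $s<s(x)$.

Suppose that $|F|(A)>0=\mathcal H^{d-\alpha}(A)$. We may assume that $A$ is compact and that $s(x)$ is bounded below on $A$. Then $H(Q)|Q|\gtrsim|F|(Q)$ for all small cubes which meet $A$. Take $\nu$ from Lemma \ref{covers}, for which $\nu(Q)\geq\ell(Q)^{d-\alpha}$ when $Q\in\mathcal Q_n$. For all large $n$, the cubes of $\mathcal Q_n$ contribute at least a fixed multiple of $|F|(A)$ to \eqref{carleson}. This is a contradiction.
\end{proof}

In the remaining proofs $\zeta$ is a real even Schwartz function with $\widehat\zeta=1$ near the origin.

\begin{proof}[Proof of Theorems \ref{dimension} and \ref{tracetheorem}]
Apply Theorem \ref{uncertainty} to $Z_a$. The first alternative gives $\beta(Z_a)\leq k(\Omega)$.

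In the second, let $p(\xi)=|(I-\Pi(\xi))a|^2$ on $V\setminus\{0\}$. If $p$ has a zero of finite order at $\theta$, some derivative $\partial^\kappa p$ vanishes at $\theta$ and has nonzero gradient there. The function $|\xi|^{|\kappa|}\partial^\kappa p$ is homogeneous of degree zero, and its regular zeros on the sphere are covered by countably many patches. Hence $(\Sigma_a\cap V)\setminus\Sigma_{a,V}^\infty$ is covered by countably many patches, and $\beta(Z_a)\leq\tau(\Omega)$.

Thus $\beta(\Omega)\leq\max\{k(\Omega),\tau(\Omega)\}$. Proposition \ref{transfer} now gives Theorem \ref{tracetheorem} and the lower bound for $\kappa$.

For the upper bound we may assume $k=k(\Omega)\geq1$. Take $V\subset Z_a$ of dimension $k$, let $\sigma$ be Lebesgue measure on $V^\perp$, and put $f=\chi\sigma-\zeta*(\chi\sigma)$. The function $(I-\Pi)a\widehat f$ is smooth and supported in $V+B_1$. Since $(I-\Pi)a$ vanishes on $V\setminus\{0\}$, any derivative of this function which is of order $j$ along $V$ is $O((1+|\xi|)^{-1-j})$. A dyadic decomposition shows that it is the Fourier transform of some $g\in L^1$. Then $af-g\in M^\Omega$, and this measure charges $V^\perp$.
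\end{proof}

For $\Omega$ as in \eqref{damped}, with any smooth $h\geq0$, the lines $\Omega(\theta)$ and $\Omega(-\theta)$ coincide exactly when $h(\theta)=h(-\theta)=0$. Therefore
\begin{align}\label{levels}
\Sigma_a=\{h=0\}\cap-\{h=0\}\ \text{ if }a\in\C(1,0),\qquad\Sigma_a=\emptyset\ \text{ otherwise}.
\end{align}

\begin{proof}[Proof of Theorem \ref{counterexample}]
We may assume $\epsilon<t$. Let $Z$, $\sigma$ and $A$ be given by Lemma \ref{product}, and let $V$ be a subspace of dimension $k$. Choose a smooth even $h\geq0$ which vanishes precisely on $(Z\cup V)\cap\Sph$, and does so to infinite order. By \eqref{levels}, $\dimH\Sigma_a\leq t$.

A subspace of dimension greater than $k$ contains a plane which meets $V$ in at most a line. By Lemma \ref{product}(2), this plane is not contained in $Z\cup V$. Thus $k(\Omega)=k$, and Theorem \ref{dimension} gives $\kappa(\Omega)\geq d-t$.

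Put $f=\chi\sigma-\zeta*(\chi\sigma)$. Then $\widehat f$ is smooth with bounded derivatives, vanishes near the origin, and is supported in $Z+B_1$. On that set $h(\xi/|\xi|)$ and all of its derivatives decay faster than every power. Hence
\begin{align}\label{companion}
\widehat g(\xi):=ih(\xi/|\xi|)\frac{\xi}{|\xi|}\widehat f(\xi)
\end{align}
defines a Schwartz function $g$. The measure $F=(f,g)$ belongs to $M^\Omega$, and it differs from $(\chi\sigma,0)$ by a Schwartz function. As $A$ has Lebesgue measure zero, $|F|(A)>0$, and so $\kappa(\Omega)\leq d-t+\epsilon$.

Finally, let $0<\alpha<t-\epsilon$, so that $\mathcal H^{d-\alpha}(A)=0$. The measures of Lemma \ref{covers} satisfy
\[
\int I_\alpha(\chi\sigma)\,d\nu_n\gtrsim\sum_{Q\in\mathcal Q_n}(\chi\sigma)(Q)\geq(\chi\sigma)(A)>0.
\]
Since $\nu$ is finite and the potential of a Schwartz function is bounded, it follows that $\int|I_\alpha F|\,d\nu=\infty$.
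\end{proof}

\begin{proof}[Proof of Theorem \ref{wavefront}]
Let $Z$ be the cone over $\Sigma(\mu)\cap-\Sigma(\mu)$, and let $\delta>0$. Choose a closed neighborhood $\Sigma'$ of $\Sigma(\mu)$ with $\Sigma'\cap-\Sigma'\subset Z^\delta$, and a smooth $h\geq0$ with zero set $\Sigma'$.

Multiplying $\mu$ by a smooth function does not enlarge $\Sigma(\mu)$, see \cite[Lemma 8.1.1]{Hor}. So $\widehat\mu$ and all of its derivatives decay rapidly in the cone over the support of $h$. With $f=\mu-\zeta*\mu$, formula \eqref{companion} again defines a Schwartz function $g$. The measure $(f,g)$ belongs to $M^\Omega$ for $\Omega$ as in \eqref{damped}, and it charges $A$.

Proposition \ref{transfer} and \eqref{levels} give $s\leq\beta(Z^\delta)$. By Lemma \ref{basic}(1), $s\leq\beta(Z)$. Theorem \ref{uncertainty} completes the proof.
\end{proof}

\end{document}
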